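\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sfw}{\texttt{1-SFW}}
\newcommand{\usfw}{\texttt{U-SFW}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Optimal Parameter-Free One Sample Stochastic Frank-Wolfe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-sample stochastic Frank-Wolfe method of Zhang et al.\ minimizes a convex expectation at the rate $O(1/\sqrt T)$, provided that every sampled function is smooth. We remove this hypothesis and obtain the optimal bound. Our method, \usfw{}, uses one stochastic gradient and one linear minimization per iteration, queries only feasible points, and has no parameters. If the objective is convex and $L$-smooth on a convex set of diameter $D$, and the gradient noise has variance at most $\sigma^2$, then for every $T$ its expected error after $T$ iterations is $O(LD^2/T+\sigma D/\sqrt T)$. Neither term can be improved. This bound was previously attained by conditional gradient sliding, with growing batches and knowledge of $L$, $\sigma$ and $D$. The same method attains the optimal rate when the noise has only a moment of unknown order $\alpha\in(1,2]$. We also prove that, under these weaker assumptions, a Frank-Wolfe method whose linear subproblems are formed from stochastic gradients alone cannot beat $T^{-1/3}$ by more than a logarithmic factor.
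\end{abstract}

\section{Introduction}

Frank-Wolfe (FW) methods replace projections by linear minimizations over the constraint set \cite{fw,jaggi}. With exact gradients they are simple and need no tuning. With stochastic gradients, each known way of reaching the rate $1/\sqrt T$ gives something up. Conditional gradient sliding \cite{lanzhou} uses inner loops, growing batches and the constants of the problem. The \sfw{} method of Zhang, Shen, Mokhtari, Hassani and Karbasi \cite{zhang} uses one sample per iteration and no constants, but it estimates differences of gradients and therefore needs every sampled function to be smooth. Methods for nonsmooth problems \cite{moles,asgari} query gradients outside the constraint set and pay for the size of the gradient, not only for its noise. The momentum method of \cite{mokhtari} has none of these drawbacks, but its rate is $T^{-1/3}$. This leaves the following question.

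\begin{quote}
\emph{Can a Frank-Wolfe method that takes one sample per iteration, and is told nothing about the problem, attain the optimal rate when only the expected objective is smooth?}
\end{quote}

We answer it affirmatively for convex objectives. We consider
\begin{equation}\label{eq:problem}
F^*=\min_{x\in\K}F(x),
\end{equation}
where $\K\subseteq\R^d$ is compact and convex. The set is accessed through linear minimization, and $F$ through unbiased stochastic gradients at points of $\K$. This model contains both the oblivious and the non-oblivious problems of \cite{zhang}.

\begin{table}[t]
\centering\small
\caption{Stochastic projection-free methods for \textbf{convex} minimization. The last column is the order of the error after $T$ samples and $T$ linear minimizations. Here $G^2$ bounds the second moment of the stochastic gradient.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
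\textbf{Ref.}&\textbf{batch}&\textbf{smoothness}&\textbf{inputs}&\textbf{queries in $\K$}&\textbf{error}\\\hline
\cite{hazankale}&1&none&$G,D$&yes&$GD/T^{1/4}$\\\hline
\cite{mokhtari}&1&$F$&none&yes&$(LD^2+\sigma D)/T^{1/3}$\\\hline
\cite{zhang,xie}&1&each sample&none&yes&$(LD^2+GD)/\sqrt T$ at best\\\hline
\cite{asgari}&1&none&$G,D$&no&$GD/\sqrt T$\\\hline
\cite{lanzhou}&growing&$F$&$L,\sigma,D$&yes&$LD^2/T+\sigma D/\sqrt T$\\\hline
This paper&1&$F$&none&yes&$LD^2/T+\sigma D/\sqrt T$\\\hline
\end{tabular}
\end{table}

Our method, \usfw{} (universal stochastic Frank-Wolfe), keeps a slow and a fast average of the points returned by the linear oracle. It queries the gradient between the two and penalizes the movement of the fast one (Section~\ref{sec:alg}). The weight of the penalty is learned online. We prove the bound in the last row of Table~\ref{tab}, extend it to heavy-tailed noise and to high probability, and show that some ingredient other than stochastic gradients must enter the linear subproblem (Section~\ref{sec:results}). We then compare the result with Theorem~1 of \cite{zhang} in the setting of that paper (Section~\ref{sec:nonob}). To our knowledge, this is the first one-sample FW method with the optimal bound, and the first projection-free method of any batch size that attains it without knowing the constants of the problem.

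\section{Related Work}

The closest results are \cite{zhang} and \cite{xie}, which combine FW with the recursive estimator of \cite{storm}, and stochastic conditional gradient sliding \cite{lanzhou}. A universal form of sliding is known for exact gradients \cite{ouyang}. For smooth online losses, \cite{hazanmin} obtain regret $T^{2/3}$, which corresponds to the rate $T^{-1/3}$. Recent work treats compositional problems \cite{chayti}, adaptive step sizes for nonconvex problems \cite{yuan}, and nonsmooth saddle-point problems with queries outside the feasible set \cite{giang}. When projections and a diameter bound are available, methods that adapt to $L$ and $\sigma$ are well known \cite{kavis,cutkosky,joulani,rodomanov}, and adaptive gradient methods also adapt to heavy tails \cite{liu}.

We use several existing ideas. With a constant penalty, our fast average follows the online FW update of Hazan and Kale \cite{hazankale}. Our first estimate is a variant of the be-the-leader lemma \cite{kalai}. The extrapolated query point comes from Nesterov's acceleration; see \cite{lan13} for its use in FW methods. Cancelling an adaptive regret term against Bregman divergences is as in \cite{joulani}, and averaging convexity inequalities with geometric weights is familiar from \cite{lessard}. The rule for the penalty follows the principle of AdaHedge \cite{adahedge}, applied through Page's cumulative sum \cite{page}. The running distance that replaces $D$ is borrowed from \cite{dog}. Our lower bound uses an oracle that reveals progress with small probability, as in \cite{arjevani}.

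\section{Universal One Sample SFW Algorithm}\label{sec:alg}

The method runs in epochs. An epoch has an even parameter $m\ge2$ and consists of $n=8m^2$ iterations. Put $\gamma=1/m$ and $\beta=1-\gamma$. For any sequence $(a_t)_{t\ge1}$ in the epoch, a bar denotes the moving average
\[
\bar a_1=a_1,\qquad \bar a_{t+1}=\bar a_t+\gamma(a_t-\bar a_t).
\]
With the convention $a_t=a_1$ for $t\le0$, we have
\begin{equation}\label{eq:weights}
\bar a_t=\sum_{i\ge1}\omega_i a_{t-i},\qquad \omega_i=\gamma\beta^{i-1},\qquad \sum_i i\,\omega_i=m,\qquad \sum_i i^2\omega_i\le2m^2 .
\end{equation}

\subsection{Variable update}

Let $v_t$ be the output of the linear oracle at iteration $t$. Starting from $y_1=x_1$, we maintain
\begin{equation}\label{eq:xy}
x_{t+1}=x_t+\gamma^2(v_t-x_t),\qquad y_{t+1}=y_t+\gamma(v_t-y_t).
\end{equation}
Thus $x_t$ is an ordinary FW iterate with a step of order $1/n$, and $y_t$ averages roughly the last $m$ outputs. The stochastic gradient $g_t$ is drawn at
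\begin{equation}\label{eq:q}
q_t=(1-\rho)x_t+\rho y_t,\qquad \rho=\frac2{m+1}.
\end{equation}
Moving the query toward $y_t$ compensates for the delay caused by averaging gradients. The remaining error is governed by the recent movement of the fast average,
\[
\delta_t=y_t-\bar y_t .
\]

\subsection{Linear minimization step}

Given penalty weights $\lambda_t\ge0$, with $\lambda_0=0$ and $\Theta_0=0$, we set
\begin{equation}\label{eq:lmo}
\begin{gathered}
h_t=\bar g_{t+1}+\gamma\lambda_t\delta_t+(\lambda_t-\lambda_{t-1})(\bar y_t-x_1),\\
v_t\in\argmin_{v\in\K}\ip{\Theta_{t-1}+mh_t}{v},\qquad \Theta_t=\Theta_{t-1}+h_t .
\end{gathered}
\end{equation}
If $\lambda_t=\lambda$ for all $t\ge1$, the vector passed to the oracle is $(m-1)g_1+\sum_{s\le t}g_s+\lambda(y_t-x_1)$. In that case $y_t$ takes a FW step on the accumulated linear losses plus a quadratic penalty.

\subsection{Choice of the penalty}

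The analysis produces an error $\ip{g_t-\bar g_t}{\delta_t}$ and a gain $\frac12\gamma\lambda_t\|\delta_t\|^2$ at each iteration. Both are observable. We let the penalty grow with the largest excess of error over gain on any interval of iterations. Starting from $r_1=R_1=\mu_1=0$, and with the convention $0/0=0$, define
\begin{equation}\label{eq:rule}
\begin{gathered}
\lambda_t=\frac{\mu_t}{r_t},\qquad s_t=\frac{\ip{g_t-\bar g_t}{\delta_t}-\frac12\gamma\lambda_t\|\delta_t\|^2}{r_t},\\
R_{t+1}=\max\{0,R_t+s_t\},\qquad \mu_{t+1}=\max\{\mu_t,R_{t+1}\},\qquad r_{t+1}=\max\{r_t,\|v_t-x_1\|\}.
\end{gathered}
\end{equation}
If $r_t=0$, then $\delta_t=0$ and $\mu_t=0$, so these expressions are well defined. By induction, $R_{t+1}$ is the largest sum of the $s_j$ over an interval ending at $t$, and $\mu_{t+1}$ is the largest sum over any interval in $\{1,\dots,t\}$. Empty intervals are allowed.

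Algorithm~\ref{alg} gives the complete method. It stores a constant number of vectors, and each iteration costs $O(d)$ operations besides the two oracle calls.

\begin{algorithm}[t]
\caption{Universal One-Sample SFW (\usfw{})}\label{alg}
\begin{algorithmic}[1]
\Require a point of $\K$
\Ensure at any time, the most recently computed point $x^{(k)}$
\State Draw a stochastic gradient $g$ at the given point, and compute $x^{(0)}\in\argmin_{v\in\K}\ip gv$
\For{$k=1,2,\dots$}
\State Set $m=2^k$, $n=8m^2$, $x_1=y_1=x^{(k-1)}$, $\Theta_0=0$ and $\lambda_0=r_1=R_1=\mu_1=0$
\For{$t=1,\dots,n$}
\State Draw one stochastic gradient $g_t$ at the point $q_t$ of \eqref{eq:q}
\State Set $\lambda_t=\mu_t/r_t$, and compute $v_t$ and $\Theta_t$ by \eqref{eq:lmo}
\State Update $x_t,y_t$ by \eqref{eq:xy}, and $R_t,\mu_t,r_t$ by \eqref{eq:rule}
\EndFor
\State $x^{(k)}=\frac1n\sum_{t=1}^n x_t$
\EndFor
\end{algorithmic}
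\end{algorithm}

\section{Main Results}\label{sec:results}

All norms are Euclidean, and $c$ denotes a positive universal constant that may change from line to line. We use the following assumptions.

\begin{assump}\label{a1}
The set $\K\subseteq\R^d$ is compact and convex, with diameter $D>0$.
\end{assump}

\begin{assump}\label{a2}
The function $F$ is convex and differentiable on $\K$, and $\|\nabla F(x)-\nabla F(y)\|\le L\|x-y\|$ for all $x,y\in\K$.
\end{assump}

\begin{assump}\label{a3}
For some $\alpha\in(1,2]$ and $\sigma\ge0$, a query at $x\in\K$ returns a vector $g$ such that, conditionally on the past, $\E g=\nabla F(x)$ and $\E\|g-\nabla F(x)\|^\alpha\le\sigma^\alpha$.
\end{assump}

Nothing is assumed about how a single sample depends on $x$, or about the size of $\nabla F$.

The analysis of one epoch rests on four lemmas, each stated under Assumptions~\ref{a1}--\ref{a3}. Fix a minimizer $x^*$ and write
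\[
G_t=\nabla F(q_t),\qquad \xi_t=g_t-G_t,\qquad \Delta_t=G_t-\bar G_t,\qquad \mu=\mu_{n+1}.
\]
Sums over $t$ run from $1$ to $n$. The first lemma holds for arbitrary vectors $g_t$. It says that the final value of $\mu_t$ pays for all the observable errors.

\begin{lemma}\label{lem:lmo}
$\displaystyle\sum_t\ip{\bar g_{t+1}}{v_t-x^*}+4\sum_t\ip{g_t-\bar g_t}{\delta_t}\le101\,\mu D$.
\end{lemma}

The second lemma bounds the optimization error by the same expression with true gradients, minus a sum of Bregman divergences. Let
\[
B(x,y)=F(x)-F(y)-\ip{\nabla F(y)}{x-y},\qquad \cB=m\sum_t\sum_{i\ge1}\omega_iB(q_{t-i},q_t).
\]

\begin{lemma}\label{lem:descent}
$\displaystyle\sum_t\big(F(x_t)-F^*\big)\le m^2\big(F(x_1)-F^*\big)+\sum_t\ip{\bar G_{t+1}}{v_t-x^*}+4\sum_t\ip{\Delta_t}{\delta_t}-\cB+150LD^2$.
\end{lemma}

The noise enters through the quantity
\[
Z=\Big|\sum_t\ip{\bar\xi_{t+1}}{v_t-x^*}+4\sum_t\ip{\xi_t-\bar\xi_t}{\delta_t}\Big|+D(M+N),
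\]
where
\[
M=\max_{1\le a\le b\le n}\Big|\sum_{t=a}^b\frac{\ip{\xi_t}{\delta_t}}{r_t}\Big|,\qquad N=\Big(m\sum_t\|\bar\xi_t\|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:noise}
We have $\E Z\le c\,\sigma Dn^{1/\alpha}$. If $\|\xi_t\|\le\sigma$ almost surely, then $(\E Z^\kappa)^{1/\kappa}\le c\,\sigma D\sqrt{\kappa n}$ for every $\kappa\ge1$.
\end{lemma}

The last lemma shows that the penalty is never larger than the noise and the Bregman divergences can pay for.

\begin{lemma}\label{lem:mu}
$\mu D\le c\,\big(D\sqrt{L\cB}+LD^2+Z\big)$.
\end{lemma}

\subsection{Convex Minimization}

Let $\hat x_T$ be the output of Algorithm~\ref{alg} after $T$ iterations, counting Line~1 as the first. At that time the method has used exactly $T$ stochastic gradients and $T$ linear minimizations.

\begin{theorem}[Convex]\label{thm:main}
Under Assumptions~\ref{a1}--\ref{a3}, all query points and outputs of \usfw{} lie in $\K$, and for every $T\ge1$,
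\[
\E\big[F(\hat x_T)-F^*\big]\le c\left(\frac{LD^2}{T}+\frac{\sigma D}{T^{1-1/\alpha}}\right).
\]
If in addition $\|g-\nabla F(x)\|\le\sigma$ almost surely, then for every $T\ge1$ and $\zeta\in(0,1)$, with probability at least $1-\zeta$,
\[
F(\hat x_T)-F^*\le c\left(\frac{LD^2}{T}+\sigma D\sqrt{\frac{\ln(e/\zeta)}{T}}\right).
\]
\end{theorem}

The algorithm is not given $L$, $\sigma$, $\alpha$, $D$, $T$ or $\zeta$. With exact gradients it attains the $O(LD^2/T)$ rate of the classical FW method, and with bounded variance the leading term does not involve $L$.

\begin{remark}
Batches are optional. If $\alpha=2$ and each $g_t$ averages $b$ independent samples, the bound becomes $c\big(LD^2/T+\sigma D/\sqrt{bT}\big)$. With a suitable $b$, accuracy $\epsilon\le LD^2$ then takes $O(LD^2/\epsilon)$ linear minimizations and $O(LD^2/\epsilon+\sigma^2D^2/\epsilon^2)$ samples. Sliding \cite{lanzhou} reduces the first term of the sample count to $\sqrt{LD^2/\epsilon}$ by solving many linear subproblems per gradient.
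\end{remark}

\subsection{Lower Bounds}

Call a method a \emph{FW method} if its query points and its output lie in the convex hull of the initial point and the linear oracle's earlier answers. The following classical bounds \cite{jaggi,lan13,ny} show that the expectation bound of Theorem~\ref{thm:main} is optimal up to the constant, even for methods that know all the parameters.

\begin{proposition}\label{prop:classical}
Fix $L,\sigma,D,\alpha$ and $T$. For every FW method that uses at most $T$ samples and $T$ linear minimizations, some instance satisfying Assumptions~\ref{a1}--\ref{a3} forces an expected error of at least
\[
\frac18\max\left\{\frac{LD^2}{T+1},\ \frac{\sigma D}{(2T)^{1-1/\alpha}}\right\}.
\]
\end{proposition}

Next we show that Theorem~\ref{thm:main} cannot be reached by a better gradient estimator alone. A FW method is a \emph{gradient-span method} if every vector it passes to the linear oracle is a linear combination of the stochastic gradients observed so far. The coefficients may be adaptive and random. One sample may be evaluated at several points, provided they are chosen before it is drawn. This class contains minibatch FW, momentum FW \cite{mokhtari}, and the oblivious version of \sfw{}.

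\begin{theorem}[Gradient-span methods]\label{thm:span}
For every $T\ge1$ there is an instance satisfying Assumptions~\ref{a1}--\ref{a3} with $L=\sigma=1$, $D\le1$ and $\alpha=2$, together with an initial point and a linear oracle, on which every gradient-span method that uses at most $T$ samples has expected error at least
\[
\frac{c}{T^{1/3}\ln(2T)},
\]
however many linear minimizations it performs.
\end{theorem}

Thus the rate of \cite{mokhtari} is optimal in its class up to a logarithm, and the oblivious version of \sfw{} does need a hypothesis beyond the smoothness of $F$. The penalty terms in \eqref{eq:lmo} take \usfw{} outside this class.

\section{Non-Oblivious Setting}\label{sec:nonob}

Zhang et al.\ \cite{zhang} study objectives of the form $F(x)=\E_{z\sim p(z;x)}[\tilde F(x;z)]$. Their Assumptions 1--4 require $|\tilde F|\le\tilde B$, $\|\nabla\tilde F\|\le\tilde G$ and $\E\|\nabla\log p\|^4\le\tilde G^4$. They also bound $\nabla^2\tilde F$ uniformly, and $\nabla^2\log p$ in mean square, by a constant $\tilde L$. These conditions make $F$ smooth with a constant $\bar L$. For convex $F$, their Theorem~1 bounds the expected error by
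\[
\frac{2\sqrt C D}{\sqrt T}+\frac{\bar LD^2(1+\ln T)}{2T},\qquad C=\max\big\{4(2\tilde G+D\bar L)^2,\ 256,\ [2D(\bar L+\tilde L)]^4\big\}.
\]

To apply \usfw{} at a point $x$, draw one sample $z\sim p(z;x)$ and use
\[
g=\nabla\tilde F(x;z)+\tilde F(x;z)\nabla\log p(z;x).
\]
Differentiating under the integral sign, as in \cite{zhang}, gives $\E g=\nabla F(x)$. The second term is needed for this whenever $p$ depends on $x$. By Minkowski's inequality, $(\E\|g\|^2)^{1/2}\le(1+\tilde B)\tilde G$. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
Suppose that $F$ is convex and $\bar L$-smooth on $\K$, that $|\tilde F|\le\tilde B$, and that $\nabla\tilde F$ and $\nabla\log p$ have second moments at most $\tilde G^2$. Then
\[
\E\big[F(\hat x_T)-F^*\big]\le c\left(\frac{\bar LD^2}{T}+\frac{(1+\tilde B)\tilde GD}{\sqrt T}\right).
\]
\end{corollary}

No Hessian of $\tilde F$ or $\log p$ is computed or even assumed to exist. The smoothness constants no longer multiply $T^{-1/2}$, and the logarithm is gone. In the oblivious case, Theorem~\ref{thm:main} also covers losses such as $|\ip ax-b|$. Their expectation is smooth when $\E\|a\|^2<\infty$ and $b$ has a bounded density given $a$, although the sampled losses are not smooth.

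\section{Conclusion}

For smooth convex objectives, one sample and one linear minimization per iteration suffice for the optimal rate. This requires neither smoothness of the samples nor knowledge of any constant, but it does require going beyond the span of the stochastic gradients. We have not optimized the universal constants, and our proofs make them large. The nonconvex and DR-submodular theorems of \cite{zhang} are not addressed here.

\appendix

\section{Proof of Lemma~\ref{lem:lmo}}

Translate so that $x_1=0$. The sequences $r_t$ and $\mu_t$ are nondecreasing. With $r_0=\mu_0=0$, we have
\begin{equation}\label{eq:radii}
\|v_t\|\le r_{t+1}\le D,\qquad \|y_t\|\le r_t,\qquad \|\bar y_t\|\le r_{t-1},\qquad \|\delta_t\|\le2r_t .
\end{equation}

Let $H(\theta)=\min_{v\in\K}\ip\theta v$. This function is concave, and $\Theta_t=\beta\Theta_{t-1}+\gamma(\Theta_{t-1}+mh_t)$. Hence
\[
H(\Theta_t)\ge\beta H(\Theta_{t-1})+\gamma\ip{\Theta_{t-1}+mh_t}{v_t}\ge H(\Theta_{t-1})+\ip{h_t}{v_t}.
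\]
Summing and using $H(\Theta_n)\le\ip{\Theta_n}{x^*}$ gives $\sum_t\ip{h_t}{v_t-x^*}\le0$. Since $h_t-\bar g_{t+1}=\lambda_t\bar y_{t+1}-\lambda_{t-1}\bar y_t$, this can be written as
\begin{equation}\label{eq:three}
\sum_t\ip{\bar g_{t+1}}{v_t-x^*}+2\gamma\sum_t\lambda_t\|\delta_t\|^2
\le\lambda_n\ip{\bar y_{n+1}}{x^*}-\sum_t(\lambda_t-\lambda_{t-1})\ip{\bar y_t}{v_t}-\sum_t\lambda_tP_t,
\end{equation}
where $P_t=\gamma\ip{\delta_t}{v_t-2\delta_t}$. We bound the three terms on the right.

By \eqref{eq:radii}, the first term is at most $\mu D$.

A summand of the second term vanishes if $r_{t-1}=0$. Otherwise its absolute value is at most
\[
\left[\frac{\mu_t-\mu_{t-1}}{r_t}+\mu\Big(\frac1{r_{t-1}}-\frac1{r_t}\Big)\right]r_{t-1}r_{t+1}\le(\mu_t-\mu_{t-1})D+\mu(r_{t+1}-r_{t-1}).
\]
The second term is therefore at most $3\mu D$.

For the third term, let $Q_t=\frac12(\|\bar y_t\|^2+\|\delta_t\|^2)$, so that $0\le Q_t\le\frac52r_t^2$. From $\bar y_{t+1}=\bar y_t+\gamma\delta_t$ and $\delta_{t+1}=\delta_t+\gamma(v_t-y_t-\delta_t)$ we get
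\[
P_t=Q_{t+1}-Q_t-\frac{\gamma^2}2\big(\|\delta_t\|^2+\|v_t-y_t-\delta_t\|^2\big)\ge Q_{t+1}-Q_t-10\gamma^2r_{t+1}^2 .
\]
Put $\lambda'_t=\mu_t/r_{t+1}$. Since $|P_t|\le10r_tr_{t+1}$, we have $|(\lambda_t-\lambda'_t)P_t|\le10\mu(r_{t+1}-r_t)$, and these terms sum to at most $10\mu D$. Moreover, $Q_1=0$ and $\lambda'_t-\lambda'_{t-1}\le(\mu_t-\mu_{t-1})/r_{t+1}$. Summation by parts then gives
\[
\sum_t\lambda'_tP_t\ge-\sum_{t\ge2}(\lambda'_t-\lambda'_{t-1})Q_t-10\gamma^2n\mu D\ge-\tfrac52\mu D-80\mu D .
\]
Altogether, the right side of \eqref{eq:three} is at most $97\mu D$.

Finally, by \eqref{eq:rule},
\[
\sum_t\ip{g_t-\bar g_t}{\delta_t}-\frac\gamma2\sum_t\lambda_t\|\delta_t\|^2=\sum_tr_ts_t=\sum_{j=1}^n(r_j-r_{j-1})\sum_{t=j}^ns_t\le\mu D .
\]
Adding four times this inequality to \eqref{eq:three} proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:descent}}

\paragraph{The iterates.}
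By \eqref{eq:xy} and the definition of the moving average,
\begin{align*}
y_{t+1}-x_{t+1}&=\beta(y_t-x_t)+(m-1)(x_{t+1}-x_t),\\
x_{t+1}-\bar x_{t+1}&=\beta(x_t-\bar x_t)+(x_{t+1}-x_t).
\end{align*}
By induction, $y_t-x_t=(m-1)(x_t-\bar x_t)$. Since $q_t-\bar q_t=(1-\rho)(x_t-\bar x_t)+\rho\delta_t$ and $q_t-x_t=\rho(y_t-x_t)$, it follows that
\begin{equation}\label{eq:qid}
q_t-\bar q_t=\frac{y_t-x_t+2\delta_t}{m+1},\qquad (x_t-\bar q_t)+(q_t-\bar q_t)=2\rho\,\delta_t .
\end{equation}
Each step moves $x_t$ by at most $D/m^2$, and $\rho\le2/m$. Hence, for $i\ge0$,
\begin{equation}\label{eq:drift}
\max\big\{\|x_t-q_{t-i}\|,\ \|q_t-q_{t-i}\|\big\}\le\Big(2+\frac im\Big)\frac Dm,\qquad\text{and so}\qquad\|\Delta_t\|\le\frac{3LD}m .
\end{equation}\paragraph{The averaged lower model.}
Let $\ell_t(x)=F(q_t)-F^*+\ip{G_t}{x-q_t}$, and let $\bar\ell_t$ be the moving average of these affine functions. The updates of $x_t$ and $\bar\ell_t$ give the identity
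\begin{equation}\label{eq:pot}
m^2\big[\bar\ell_{t+1}(x_{t+1})-\bar\ell_t(x_t)\big]+\bar\ell_{t+1}(x_t)=\bar\ell_{t+1}(v_t)+m\,(\ell_t-\bar\ell_t)(x_t).
\end{equation}
Here $\bar\ell_1(x_1)=F(x_1)-F^*$. Convexity gives $\bar\ell_{t+1}(x^*)\le0$, so $\bar\ell_{t+1}(v_t)\le\ip{\bar G_{t+1}}{v_t-x^*}$. By \eqref{eq:weights}, $\sum_i\omega_i(2+i/m)^2\le10$. Smoothness and \eqref{eq:drift} therefore give
\[
\bar\ell_{t+1}(x_t)\ge F(x_t)-F^*-\frac{5LD^2}{m^2},\qquad \bar\ell_{n+1}(x_{n+1})\ge-\frac{5LD^2}{m^2}.
\]
Summing \eqref{eq:pot}, we obtain
\begin{equation}\label{eq:sum}
\sum_t\big(F(x_t)-F^*\big)\le m^2\big(F(x_1)-F^*\big)+45LD^2+\sum_t\ip{\bar G_{t+1}}{v_t-x^*}+m\sum_t(\ell_t-\bar\ell_t)(x_t).
\end{equation}

\paragraph{The last sum.}
Define
\[
J_t=\sum_i\omega_i\ip{G_{t-i}}{q_{t-i}-\bar q_t}=\frac12\sum_{i,j}\omega_i\omega_j\ip{G_{t-i}-G_{t-j}}{q_{t-i}-q_{t-j}} .
\]
Then $J_t\ge0$ by convexity, $J_1=0$, and $J_{t+1}=\beta J_t+\beta\gamma\ip{\Delta_t}{q_t-\bar q_t}$. Summing this recursion gives
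\[
\sum_tJ_t+mJ_{n+1}=\beta\sum_t\ip{\Delta_t}{q_t-\bar q_t}.
\]
The left side is nonnegative and $0<\beta<1$, so $\sum_tJ_t\le\sum_t\ip{\Delta_t}{q_t-\bar q_t}$.

Write $\varphi_t=\sum_i\omega_iF(q_{t-i})-F^*$. Then $\ell_t(\bar q_t)=\varphi_t-\sum_i\omega_iB(q_{t-i},q_t)$ and $\bar\ell_t(\bar q_t)=\varphi_t-J_t$. The affine function $\ell_t-\bar\ell_t$ has gradient $\Delta_t$, so
\[
(\ell_t-\bar\ell_t)(x_t)=\ip{\Delta_t}{x_t-\bar q_t}+J_t-\sum_i\omega_iB(q_{t-i},q_t).
\]
Sum over $t$, and use the bound on $\sum_tJ_t$ and then \eqref{eq:qid}:
\[
m\sum_t(\ell_t-\bar\ell_t)(x_t)\le2\rho m\sum_t\ip{\Delta_t}{\delta_t}-\cB .
\]
We have $|2\rho m-4|\le4/m$. By \eqref{eq:drift} and $\|\delta_t\|\le D$, replacing $2\rho m$ by $4$ costs at most $(4/m)\,n\,(3LD^2/m)=96LD^2$. Substituting into \eqref{eq:sum} completes the proof.\qed

\section{Proof of Lemma~\ref{lem:noise}}

Let $u_t=\delta_t-\beta(\bar y_t-x^*)$ and $w_t=y_t-x^*+(1+\beta)\delta_t$. These vectors, like $\delta_t$ and $r_t$, are determined before $g_t$ is drawn. They satisfy $\|u_t\|\le2D$, $\|w_t\|\le3D$, and
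\[
m(u_{t+1}-u_t)=v_t-x^*-w_t,\qquad u_t+\beta w_t=(1+\beta)^2\delta_t .
\]
Together with $\bar\xi_{t+1}=\beta\bar\xi_t+\gamma\xi_t$, this gives
\[
\ip{\bar\xi_{t+1}}{v_t-x^*}=m\big[\ip{\bar\xi_{t+1}}{u_{t+1}}-\ip{\bar\xi_t}{u_t}\big]+(1+\beta)^2\ip{\bar\xi_t}{\delta_t}+\ip{\xi_t}{\gamma w_t-u_t}.
\]
We have $|(1+\beta)^2-4|\le4\gamma$, and $4\gamma\sum_t\|\bar\xi_t\|\le8N$ by the Cauchy-Schwarz inequality. Put $b_t=\gamma w_t-u_t+4\delta_t$, so that $\|b_t\|\le8D$. Summing the last identity yields
\begin{equation}\label{eq:Z}
Z\le2mD\big(\|\xi_1\|+\|\bar\xi_{n+1}\|\big)+\Big|\sum_t\ip{\xi_t}{b_t}\Big|+DM+9DN .
\end{equation}

We claim that each of
\[
m\|\bar\xi_{n+1}\|,\qquad \frac1{8D}\Big|\sum_t\ip{\xi_t}{b_t}\Big|,\qquad \frac M4,\qquad N
\]
is at most $m\|\xi_1\|+\max_{t\le n}\|\sum_{s\le t}d_s\|$, for some martingale differences $d_s$ in a Euclidean space with $\|d_s\|\le\|\xi_s\|$. For the second and third quantities this follows from $\|b_t\|\le8D$ and $\|\delta_t\|\le2r_t$. For the first it follows from
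\[
\bar\xi_t=\beta^{t-1}\xi_1+\gamma\sum_{s=1}^{t-1}\beta^{t-1-s}\xi_s .
\]
For the fourth, view $N$ as the norm of $(\sqrt m\,\bar\xi_t)_{t\le n}\in(\R^d)^n$, and use the same formula. Since $\sum_{i\ge0}\beta^{2i}\le m$, its first term contributes a vector of norm at most $m\|\xi_1\|$. Each $\xi_s$ in the sum contributes a deterministic linear image of $\xi_s$, of norm at most $\|\xi_s\|$. This proves the claim.

The Burkholder-Davis-Gundy inequality for Hilbert space martingales \cite{bdg} states that $\E\max_t\|\sum_{s\le t}d_s\|\le c\,\E(\sum_s\|d_s\|^2)^{1/2}$. Because $1<\alpha\le2$,
\[
\E\Big(\sum_s\|d_s\|^2\Big)^{1/2}\le\E\Big(\sum_s\|\xi_s\|^\alpha\Big)^{1/\alpha}\le\sigma n^{1/\alpha}.
\]
Also $m\,\E\|\xi_1\|\le\sigma\sqrt n\le\sigma n^{1/\alpha}$. With \eqref{eq:Z}, this proves the first assertion.

If $\|d_s\|\le\sigma$, Pinelis' inequality \cite[Theorem~3.5]{pinelis} states that $\max_t\|\sum_{s\le t}d_s\|\ge u$ has probability at most $2\exp(-u^2/(2n\sigma^2))$. Integrating this tail bound proves the second assertion.\qed

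\section{Proof of Lemma~\ref{lem:mu}}

Projecting all true and stochastic gradients onto the span of $\K-\K$ leaves a valid run of the algorithm with the same iterates, the same $\mu$ and the same $\cB$. It does not increase $L$ or $Z$. We may therefore assume that $\K$ has nonempty interior. Then
\begin{equation}\label{eq:coco}
\|\nabla F(x)-\nabla F(y)\|^2\le L\ip{\nabla F(x)-\nabla F(y)}{x-y}\qquad(x,y\in\K).
\end{equation}
Indeed, if $F$ is twice continuously differentiable, the gradient difference equals $A(x-y)$ for a symmetric matrix $A$ with $0\preceq A\preceq LI$. The general case follows by mollification for interior points, and then by continuity.

For an interval $I\subseteq\{1,\dots,n\}$ and a sequence $a$, put $\|a\|_I=(m\sum_{t\in I}\|a_t\|^2)^{1/2}$. Let $S^ia$ be the shifted sequence $(a_{t-i})_t$. At most $i$ of the shifted indices fall outside $I$, so
\begin{equation}\label{eq:shift}
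\|S^ia\|_I\le\|a\|_I+\sqrt{mi}\,\sup_t\|a_t\| .
\end{equation}
We first prove an auxiliary lemma.

\begin{lemma}\label{lem:aux}
For every interval $I$, we have $\|\Delta\|_I\le48\big(\sqrt{L\cB}+LD+L\|\delta\|_I/m\big)$.
\end{lemma}

\begin{proof}
Let $a_t=q_t-\bar q_t$. By \eqref{eq:qid}, $(m+1)a_t=\bar y_t-x_t+3\delta_t$. For $1\le i\le m$ this gives
\[
(m+1)(a_t-a_{t-i})=3(\delta_t-\delta_{t-i})+\gamma\sum_{l=1}^i\delta_{t-l}-(x_t-x_{t-i}).
\]
Using \eqref{eq:shift}, $\|\delta_t\|\le D$ and $\|x_t-x_{t-i}\|\le D/m$, we get
\begin{equation}\label{eq:a}
\|a-S^ia\|_I\le\frac1m\Big(7\|\delta\|_I+4mD+\frac Dm\sqrt{mn}\Big)\le\frac{7\|\delta\|_I}m+6D .
\end{equation}

Fix $1\le j\le m/2$, and let $\theta=j/m$ and $q'_t=q_t-\theta a_t\in\K$. Since $\bar q_{t+1}-\bar q_t=\gamma a_t$,
\[
q_{t-j}-q'_t=-(a_t-a_{t-j})+\gamma\sum_{i=1}^j(a_t-a_{t-i}).
\]
By \eqref{eq:a}, $\|S^jq-q'\|_I\le14\|\delta\|_I/m+12D$.

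The function $\psi(u)=B(q_t-ua_t,q_t)$ is convex, nonnegative and nondecreasing on $[0,1]$. Using \eqref{eq:coco}, $\theta\le1/2$ and Jensen's inequality,
\[
\|\nabla F(q'_t)-G_t\|^2\le L\theta\psi'(\theta)\le L(1-\theta)\psi'(\theta)\le L\psi(1)\le L\sum_i\omega_iB(q_{t-i},q_t).
\]
Combining the last two estimates with the Lipschitz continuity of $\nabla F$ gives
\[
\|G-S^jG\|_I\le\Phi:=\sqrt{L\cB}+\frac{14L\|\delta\|_I}m+12LD\qquad(1\le j\le m/2).
\]
For these $j$ we also have $\sup_t\|G_t-G_{t-j}\|\le3LD/m$, by \eqref{eq:drift}. As $m$ is even, any lag $i\ge1$ is a sum of at most $1+2i/m$ such lags. The triangle inequality and \eqref{eq:shift} then give
\[
\|G-S^iG\|_I\le\Big(1+\frac{2i}m\Big)\Big(\Phi+3LD\sqrt{i/m}\Big).
\]
Average this with the weights $\omega_i$, using \eqref{eq:weights} and $\sqrt u\le(1+u)/2$. The result is $\|\Delta\|_I\le3\Phi+12LD$, which implies the claim.
\end{proof}

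Now suppose that $\mu>0$, and choose $a\le b$ with $\sum_{t=a}^bs_t=\mu$. Let $t_0\ge a$ be the first index with $\sum_{t=a}^{t_0}s_t\ge\mu/2$, and let $I=\{t_0+1,\dots,b\}$, which may be empty. Then
\[
\sum_{t=t_0}^bs_t\ge\frac\mu2,\qquad\text{and}\qquad\mu_t\ge\frac\mu2\quad\text{for all }t\in I .
\]
With $e_t=\delta_t/r_t$, so that $\|e_t\|\le2$, the definition of $s_t$ reads
\[
s_t=\ip{\xi_t}{e_t}+\ip{\Delta_t-\bar\xi_t}{e_t}-\tfrac12\gamma\mu_t\|e_t\|^2 .
\]
Put $Y=\|e\|_I/m$ and $W=48(\sqrt{L\cB}+LD)+N$. Note that $\|\delta\|_I/m\le DY$, and that $\|\Delta_{t_0}-\bar\xi_{t_0}\|\le W$ by \eqref{eq:drift}. The Cauchy-Schwarz inequality and Lemma~\ref{lem:aux} give
\[
\frac\mu2\le M+2W+\big(\|\Delta\|_I+N\big)Y-\frac\mu4Y^2\le M+2W+WY-\Big(\frac\mu4-48LD\Big)Y^2 .
\]
If $\mu\le384LD$, the lemma holds. Otherwise,
\[
\frac\mu2\le M+2W+WY-\frac\mu8Y^2\le M+2W+\frac{2W^2}\mu,
\]
which forces $\mu\le2M+5W$. Since $D(M+N)\le Z$, the lemma follows.\qed

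\section{Proof of Theorem~\ref{thm:main}}

All query points and outputs are convex combinations of points of $\K$, so they are feasible.

Consider epoch $k$. Substitute $G_t=g_t-\xi_t$ in Lemma~\ref{lem:descent} and apply Lemma~\ref{lem:lmo}. By Jensen's inequality,
\[
n\big(F(x^{(k)})-F^*\big)\le m^2\big(F(x^{(k-1)})-F^*\big)+101\mu D+Z-\cB+150LD^2 .
\]
Now apply Lemma~\ref{lem:mu} and the inequality $cD\sqrt{L\cB}-\cB\le c^2LD^2/4$. Writing $\epsilon_k=F(x^{(k)})-F^*$, we obtain the pathwise recursion
\begin{equation}\label{eq:rec}
\epsilon_k\le\frac{\epsilon_{k-1}}8+\frac{c\,(LD^2+Z)}n,\qquad n=8\cdot4^k .
\end{equation}
For Line~1, with initial point $x$, smoothness, convexity and the choice of $x^{(0)}$ give
\[
\epsilon_0\le\ip{\nabla F(x)}{x^{(0)}-x^*}+\frac{LD^2}2\le D\|g-\nabla F(x)\|+\frac{LD^2}2 .
\]

Let $A_k=LD^24^{-k}+\sigma D\,4^{-k(1-1/\alpha)}$, and note that $A_{k-1}\le4A_k$. By Lemma~\ref{lem:noise}, there is a universal $c\ge1$ such that $\E\epsilon_0\le cA_0$ and $\E\epsilon_k\le\E\epsilon_{k-1}/8+cA_k$. Induction gives $\E\epsilon_k\le2cA_k$. If $\hat x_T=x^{(k)}$, then epoch $k+1$ is unfinished, so
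\[
T<1+\sum_{j=1}^{k+1}8\cdot4^j\le43\cdot4^k .
\]
This proves the bound in expectation.

For bounded noise, take $L^\kappa$ norms in \eqref{eq:rec}. The same induction gives
\[
(\E\epsilon_k^\kappa)^{1/\kappa}\le c\big(LD^24^{-k}+\sigma D\sqrt\kappa\,2^{-k}\big).
\]
Markov's inequality with $\kappa=\ln(e/\zeta)$ completes the proof.\qed

\section{Proof of Proposition~\ref{prop:classical}}

Let $\K$ be the standard simplex with $2(T+1)$ vertices, scaled by $D/\sqrt2$. Take $F(x)=L\|x\|^2/2$ with exact gradients. Start at a vertex, and let the linear oracle return vertices. The output is a combination of at most $T+1$ vertices, so its value is at least $LD^2/(4(T+1))$, whereas $F^*=LD^2/(8(T+1))$.

For the second bound, let $\K=[0,D]$, $\pi=1/(2T)$, $a=\sigma\pi^{1-1/\alpha}/2$ and $F_\pm(x)=\pm ax$. The oracle returns $\pm a/\pi$ with probability $\pi$, and $0$ otherwise. It satisfies Assumption~\ref{a3}. With probability at least $1/2$, all $T$ answers are zero. The errors of any point under $F_+$ and $F_-$ sum to $aD$, so one of the two instances has expected error at least $aD/4$.\qed

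\section{Proof of Theorem~\ref{thm:span}}

\paragraph{The set.}
Let $k=2^h$ be the least power of two with $k\ge4$ and $k^3\ge4T$. Then $k\le4T^{1/3}$. Index an orthonormal basis $(e_I)$ by the dyadic subintervals $I$ of $\{0,\dots,k-1\}$. Put $a=\sqrt{2(h+1)}$ and
\[
w_i=\frac1a\sum_{I\ni i}e_I,\qquad \K=\operatorname{conv}\{w_0,\dots,w_{k-1}\}.
\]
We have $\|w_i\|^2=1/2$ and $\ip{w_i}{w_j}\ge0$, so $D\le1$. The barycentric coordinates of $x\in\K$ are $p_i(x)=a\ip{e_{\{i\}}}x$. The set $\{j+1,\dots,k-1\}$ is a disjoint union of at most $h$ dyadic intervals. Let $b_j$ be $a$ times the sum of the corresponding vectors $e_I$. Then
\[
\ip{b_j}{w_i}=\mathbf 1\{i>j\},\qquad \|b_j\|^2\le a^2h .
\]
The initial point is $w_0$. The linear oracle returns the minimizing vertex of least index.

\paragraph{The objective.}
Let $\epsilon=1/(a^2k)$, and define
\[
\phi(u)=\epsilon\int_0^u\min\{1,(kw-1)_+\}\,dw,\qquad F(x)=\sum_{i=0}^{k-1}\phi\big(p_i(x)\big).
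\]
The function $F$ is convex, and its gradient is Lipschitz with constant $a^2\epsilon k=1$. It is nonnegative and vanishes at the barycenter, so $F^*=0$. Since $\phi(u)\ge\epsilon(u-2/k)$, we have $F\ge\epsilon/2$ on the convex hull of $w_0,\dots,w_{k/4-1}$.

\paragraph{The stochastic gradient.}
A sample is a Bernoulli variable $\chi$ with mean $\pi=1/(2k^2)$. At $x\in\K$, let $j$ be the largest index with $p_j(x)>0$, and return
\[
g=\nabla F(x)+\phi'\big(p_j(x)\big)\Big(1-\frac\chi\pi\Big)b_j .
\]
This vector is unbiased, with variance at most $\epsilon^2a^2h/\pi=h/(h+1)\le1$. We have $\ip{\nabla F(x)}{w_i}=\phi'(p_i(x))$, which vanishes for $i>j$. Hence $\ip g{w_i}$ is always constant over $i\ge j+1$, and it is constant over $i\ge j$ when $\chi=0$.

\paragraph{Progress.}
Let $J$ be the number of samples drawn so far with $\chi=1$. We claim that every observed gradient is constant on $\{w_i:i\ge J\}$, and that every answer of the linear oracle has index at most $J$. The first property passes to linear combinations, so by the tie-breaking rule it implies the second for the next linear minimization. The second property implies $j\le J$ at the next query points, which preserves the first after $J$ is updated. The claim follows by induction.

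After at most $T$ samples, $\E J\le T\pi\le k/8$. By Markov's inequality, $J<k/4$ with probability at least $1/2$. The expected error is therefore at least
\[
\frac\epsilon4=\frac1{8(h+1)k}\ge\frac c{T^{1/3}\ln(2T)} .
\]
This proves the theorem.\qed

\end{document}
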